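# Lossless Convexification under Convex State Constraints: Necessary and Sufficient Conditions in Continuous and Discrete Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lossless Convexification (LCvx) replaces a nonconvex lower bound on the control magnitude by a convex relaxation. When state constraints stay active over time intervals, existing guarantees need additional hypotheses on the constraints or on the optimal trajectory. This paper determines exactly which controllable linear systems admit LCvx under every convex constraint, with nonempty interior, on an output $Cx$. In continuous time, the relaxation is always lossless if and only if some input direction does not affect the output, or the system is right invertible and has no invariant zeros. In discrete time, one further condition on the relative degree decides between a vanishing fraction of violating grid points and instances in which every grid point violates. For fully actuated systems, including powered descent with a glide slope, the number of violations is bounded independently of the grid, even if the state constraint is enforced between grid points. A convex tie-breaking rule selects the solutions. No Slater condition, transversality condition or perturbation of the dynamics is needed.

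## 1 Introduction

LCvx solves optimal control problems whose input satisfies $\rho_{\min}\le g(u)\le\rho_{\max}$ by introducing a slack variable $\sigma\ge g(u)$ and proving that equality holds at an optimum. It was developed for planetary landing [1] and now covers many input constraints [3].

State constraints have been the main obstacle. The general result of Açıkmeşe and Blackmore [2] allows them to be active only at isolated times, which cannot be checked in advance. Harris and Açıkmeşe [4] allow persistent activation of linear constraints under a strong controllability condition on the faces. Theirs is the result closest to ours. Further sufficient conditions treat quadratic constraints [5] and mixed constraints [6], and [7] unifies several such conditions. The optimal thrust profile under a glide slope is analyzed in [8]. To our knowledge, no necessary and sufficient condition is known, nor any condition on the system alone that covers all convex constraint sets.

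Discretization adds a second difficulty. Luo, Echigo and Açıkmeşe [9] showed that the discretized relaxation can violate the nonconvex constraint. They bounded the number of violations by $n_x-1$ in normal cases, after a random perturbation of the dynamics, and treated long-horizon cases by bisection. Extensions cover pointing constraints [10] and piecewise linear controls [11]. These bounds use a single costate that evolves freely over the horizon. An active state constraint adds a multiplier at each grid point, so the argument no longer applies. Enforcing constraints between grid points, proposed as future work in [9], is studied numerically in [12] under the hypothesis of [4].

Our argument does not use costates. Wherever the input has slack, we spend it to push the output into the interior of the constraint set and then return to the original trajectory. One-sided variations of this kind go back to Amar and Cellina [13] and Cerf and Mariconda [14] for scalar equations. Carlota, Chá and Ornelas [15] treat first-order vector systems with one linear inequality. Here the output must move within an arbitrarily narrow cone, the linear system is general, and the input may change only on a prescribed measurable set or on prescribed grid cells.

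**Statement of Contributions:** First, we characterize the systems for which continuous-time LCvx is lossless under all convex output constraints (Theorem 13).

Second, we characterize the systems for which the fraction of violating grid points always tends to zero (Theorem 17). This class is strictly smaller. For fully actuated systems the number of violations is bounded independently of the grid.

Third, we give a convex program that computes these solutions and treats normal and long-horizon cases alike (Lemma 6).

**Road map:** Section 2 states the problems. Section 3 explains the mechanism. Sections 4 and 5 treat continuous and discrete time, and Section 6 gives examples. The longer proofs are in the Appendix.

### 1.1 Notation

Norms are Euclidean, and $|E|$ is Lebesgue measure. The segment from $0$ to $y$ is $[0,y]$. The *hull* of $E\subset\mathbb R$ is $[\inf E,\sup E]$. For a unit vector $d$ and $0<\kappa\le1/4$, we use the closed convex cone
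$$\Gamma(d,\kappa)=\{\beta q:\ \beta\ge0,\ \|q-d\|\le\kappa\}.$$
The *response* to an input $v$ is the solution of $\dot\xi=A\xi+Bv$ with zero initial state. Its *output* is $C\xi$.

## 2 Background

Fix $A\in\mathbb R^{n_x\times n_x}$, $B\in\mathbb R^{n_x\times n_u}$ and $C\in\mathbb R^{n_y\times n_x}$. All other quantities in the following problem are called the *data*.

**Problem 1:**
$$\begin{aligned}\min_{u}\quad&m(x(t_f))+\int_0^{t_f}l(g(u(t)))\,dt\\
\text{s.t.}\quad&\dot x=Ax+Bu+w(t),\qquad \rho_{\min}\le g(u(t))\le\rho_{\max}\quad\text{a.e.},\\
&y(t):=Cx(t)\in K(t)\quad\text{for all }t\in[0,t_f],\\
&x(0)=x_{\rm init},\qquad x(t_f)\in X_f .\end{aligned}$$

Its convex relaxation keeps the dynamics, the state constraint and the boundary conditions.

**Problem 2:**
$$\min_{u,\sigma}\ \mathcal J:=m(x(t_f))+\int_0^{t_f}l(\sigma(t))\,dt\quad\text{s.t.}\quad g(u)\le\sigma,\quad\rho_{\min}\le\sigma\le\rho_{\max}\quad\text{a.e.}$$

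**Problems 3 and 4** are the zero-order hold versions of Problems 1 and 2. With $h=t_f/N$, the inputs take constant values $u_i,\sigma_i$ on each *cell* $[(i-1)h,ih)$, so that $x_{i+1}=A_dx_i+B_du_i+w_i$. The state constraint is still imposed for all $t$. To impose it only at grid points, take $K(t)=\mathbb R^{n_y}$ at all other times.

**Assumption 1.** The pair $(A,B)$ is controllable. The functions $m$ and $g$ are finite and convex, and $\{g\le\rho_{\max}\}$ is bounded. The function $l$ is convex and continuous on $[\rho_{\min},\rho_{\max}]$. The set $X_f$ is closed and convex, and $w$ is bounded and measurable.

**Assumption 2.** Each $K(t)$ is closed and convex. It contains the ball of radius $R>0$ about $y^\circ(t)$, where $y^\circ$ is Lipschitz.

Every fixed closed convex set with nonempty interior satisfies Assumption 2. No trajectory is required to enter the interior. Both assumptions are in force throughout.

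**Definition 3.** A feasible pair $(u,\sigma)$ is *tight* at $t$ if $g(u(t))=\sigma(t)$, and *slack* otherwise. LCvx is *lossless* if Problem 2, when feasible, has an optimal pair that is tight almost everywhere. In Problem 4, grid point $i$ is *slack* if $g(u_i)<\sigma_i$.

An optimal pair that is tight almost everywhere solves Problem 1. Every grid point that violates the constraints of Problem 3 is slack.

**Definition 4.** We consider three conditions on $(A,B,C)$.

- **(H)** There is a hidden input $u_0\ne0$, meaning that $CA^jBu_0=0$ for all $j\ge0$.
- **(S)** The matrix $P(s)=\begin{pmatrix}A-sI&B\\C&0\end{pmatrix}$ has full row rank for every $s\in\mathbb C$.
- **(U)** There are $r\ge1$ and $F\in\mathbb R^{n_u\times n_y}$ with $CA^jBF=0$ for $0\le j\le r-2$ and $CA^{r-1}BF=I$.

The system is *fully actuated* if (U) holds with $n_x=rn_y$.

Condition (S) says that the system is right invertible and has no invariant zeros. Equivalently, $C$ is onto and the system is strongly controllable [16]. Condition (U) says that a subspace of inputs reaches all outputs with one relative degree. A fully actuated system satisfies (S), since $\det P(s)$ for $(A,BF,C)$ has degree $n_x-rn_y=0$. The main example is $\ddot y=A_0y+A_1\dot y+u$ with constraints on the position $y$.

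## 3 Mechanism of LCvx

Not every optimal pair is tight, as the long-horizon examples of [9] show. We break ties by tracking a target that lies deep inside $K(t)$ and moves too fast to be followed.

Fix $L>0$ and $D\ge R$ such that $y-y^\circ$ is $L$-Lipschitz and bounded in norm by $D$ along every feasible trajectory of Problem 2. Such constants follow from the bound on $u$ and do not depend on $N$. Let $e$ be a unit vector. Let $\chi$ be the triangular wave that starts at $-R/10$ and oscillates between $\pm R/10$ with slope $\pm10L$. Define
$$c(t)=y^\circ(t)+\chi(t)e,\qquad \Psi=\int_0^{t_f}\|c(t)-y(t)\|^2dt,\qquad \kappa=\frac R{4D}.$$

**Definition 5.** A feasible pair of Problem 2 or 4 is *centered* if it minimizes $\Psi$ among the feasible pairs of that problem with the same $\sigma$ and the same final state.

**Lemma 6.** *Suppose Problem 2, or Problem 4, is feasible.*

1. *For each feasible pair there is a centered pair with the same $\sigma$ and final state.*
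2. *Optimal pairs exist, $\Psi$ attains its minimum over them, and every such minimizer is centered.*
3. *For $\varepsilon>0$, the function $\mathcal J+\varepsilon\Psi$ attains its minimum. Every minimizer is centered, and its cost is within $\varepsilon t_f(D+R)^2$ of optimal.*

*Proof.* The feasible set is bounded, closed and convex in $L^2$, hence weakly compact. The functions $\mathcal J$ and $\Psi$ are convex and continuous on it, so all the minima exist. The remaining claims hold because $\mathcal J$ depends only on $\sigma$ and $x(t_f)$, and $0\le\Psi\le t_f(D+R)^2$. ∎

The next lemma supplies directions that both preserve the state constraint and decrease $\Psi$.

**Lemma 7.** *Along any feasible trajectory, $z=c-y$ has finitely many zeros. Moreover, $[0,t_f]$ can be cut into at most $2\lceil50Lt_f/R\rceil$ closed intervals, each with a unit vector $d$, such that for every $t$ in the interval and every $p\in\Gamma(d,\kappa)$:*

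1. *$y(t)+p\in K(t)$ if $\|p\|\le R/4$;*
2. *$p^\top z(t)\ge\|p\|\,\|z(t)\|/15$.*

*Proof.* See Appendix 8.1. ∎

**Definition 8.** A *lift* on a set $E$ in a cone $\Gamma$ is a bounded input $v$ that vanishes off $E$ and whose response $\xi$ has three properties: $\xi=0$ outside the hull of $E$, $C\xi(t)\in\Gamma$ for all $t$, and $C\xi\not\equiv0$. A *grid lift* is a lift that is constant on each cell.

**Theorem 9.** *Let $(u,\sigma)$ be centered. Let $E$ lie in one of the intervals of Lemma 7, and suppose $g(u)\le\sigma-\delta$ on $E$ for some $\delta>0$. Then $E$ carries no lift in $\Gamma(d,\kappa)$ in the case of Problem 2, and no grid lift in the case of Problem 4.*

*Proof.* Let $v$ be such a lift, and consider $(u+sv,\sigma)$ for small $s>0$. The input constraint holds because $g$ is Lipschitz on bounded sets. The state constraint holds by Lemma 7(1), and the final state is unchanged. By Lemma 7(2),
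$$\frac{d\Psi}{ds}\Big|_{s=0}=-2\int z^\top C\xi\,dt\le-\frac2{15}\int\|z\|\,\|C\xi\|\,dt<0 .$$
This contradicts centeredness. ∎

It therefore suffices to construct lifts. A hidden input is handled instead by the classical extreme point argument [19].

**Lemma 10.** *Under (H), Problem 2, if feasible, has an optimal pair that is tight almost everywhere. Problem 4, if feasible, has an optimal pair with at most $n_x$ slack grid points.*

*Proof.* Fix an optimal pair. Consider the scalar functions $s(t)$ for which $g(u+su_0)\le\sigma$ and the response to $su_0$ vanishes at $t_f$. In Problem 4, require $s$ to be constant on cells. Each such $s$ gives an optimal pair, because $y$ is unchanged. These functions form a nonempty weakly compact convex set, so it has an extreme point.

If the claim failed at that point, there would be $n_x+1$ disjoint sets of positive measure (cells, in Problem 4) with slack bounded below. A nonzero combination of their indicators satisfies the $n_x$ terminal equations. Small multiples of it can be both added and subtracted, contradicting extremality. ∎

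## 4 LCvx in Continuous Time

The slack set is only measurable and may contain no interval. We first show that, under (S), any set of positive measure suffices to steer the state while the output stays near a straight line. The idea comes from Willems' almost invariant subspaces [17]. What we need in addition is the restriction to $E$ and a polynomial bound on the input.

**Lemma 11.** *Assume (S). There are $\ell_1\in(0,1]$ and $\alpha\ge1$ with the following property. Let $[a,b]$ have length $\ell\le\ell_1$, let $E\subset[a,b]$ have positive measure, and let $\omega\in\mathbb R^{n_x}$. Then some input $v$ vanishing off $E$ has a response with $\xi(b)=\omega$ and*
$$\|v\|_\infty\le\alpha|E|^{-\alpha}\|\omega\|,\qquad \operatorname{dist}\big(C\xi(t),[0,C\omega]\big)\le\alpha\ell\|\omega\|\quad\text{for }t\in[a,b].$$
*If $E$ is a union of cells and $h\le|E|^\alpha$, then $v$ can be taken constant on each cell.*

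*Proof.* See Appendix 8.2. ∎

**Lemma 12.** *Assume (S). There is $c_0>0$, depending only on $(A,B,C)$, such that every set of positive measure and diameter at most $c_0\kappa$ carries a lift in $\Gamma(d,\kappa)$, for every unit vector $d$.*

*Proof.* See Appendix 8.3. The state is doubled infinitely often to leave zero, and then halved infinitely often to return. ∎

**Theorem 13.** *LCvx is lossless for all data if and only if (H) or (S) holds. Under (S), every centered pair of Problem 2 is tight almost everywhere.*

*Proof.* Lemma 10 covers (H). Assume (S), and suppose a centered pair is slack on a set of positive measure. This set has a subset $E$ of positive measure that lies in one interval of Lemma 7, has diameter at most $c_0\kappa$, and has slack bounded below. Lemma 12 then contradicts Theorem 9. By Lemma 6, some optimal pair is centered, so LCvx is lossless. Necessity is proved in Appendix 8.6. ∎

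**Remark 14.** Under (S), Theorem 13 also shows that Problem 1 has a minimizer whenever Problem 2 is feasible. It applies to each $t_f$ separately, and so to free final time. Our variations change neither $\sigma$ nor $x(t_f)$, so closed convex constraints on those variables may be added. If a further closed convex constraint $x(t)\in X$ is added, the same proof gives tightness at almost every time with $x(t)\in\operatorname{int}X$.

## 5 LCvx in Discrete Time

The lift of Lemma 12 uses infinitely many time scales, which a grid does not provide. Condition (U) replaces them by a single initial pulse.

**Lemma 15.** *Suppose the system is fully actuated. There is $c_0>0$, depending only on $(A,B,C)$, such that any $r+1$ cells in an interval of length at most $c_0\kappa$ carry a grid lift in $\Gamma(d,\kappa)$, for every unit vector $d$.*

*Proof.* See Appendix 8.4. The output is a perturbed B-spline, and the estimate is uniform in the spacing of the cells. ∎

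**Lemma 16.** *Assume (S) and (U). There are $c_0>0$ and $\gamma\in(0,1)$, depending only on $(A,B,C)$, and $c_\kappa>0$, depending also on $\kappa$, with the following property. Every union of cells $E$ with diameter at most $c_0\kappa$ and $|E|\ge c_\kappa h^\gamma$ carries a grid lift in $\Gamma(d,\kappa)$, for every unit vector $d$.*

*Proof.* See Appendix 8.5. ∎

Let $c_0$ be the smallest of the applicable constants, and put
$$J=2\Big\lceil\frac{50Lt_f}{R}\Big\rceil+\Big\lceil\frac{4Dt_f}{c_0R}\Big\rceil .$$
This number does not depend on $N$.

**Theorem 17.** *The following statements hold for Problem 4.*

1. *If the system is fully actuated, every centered pair has at most $(r+1)J$ slack grid points.*
2. *Under (S) and (U), every centered pair has at most $J(1+c_\kappa h^{\gamma-1})=O(N^{1-\gamma})$ slack grid points.*
3. *If (H) fails, and (S) or (U) fails, there are data with $w=0$ and constant $K$ such that, for every $N$, Problem 4 is feasible and every feasible control violates the nonconvex constraint at all $N$ grid points.*

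*Consequently, optimal pairs with $o(N)$ violations exist for all feasible data if and only if (H) holds, or both (S) and (U) hold.*

*Proof.* Subdivide the intervals of Lemma 7 so that each has length at most $c_0\kappa$. This gives at most $J$ intervals. At most $J-1$ cells are not contained in a single interval.

Within each interval, Theorem 9 shows that the slack cells carry no grid lift. In case 1 there are therefore at most $r$ of them, by Lemma 15. In case 2 there are fewer than $c_\kappa h^{\gamma-1}$, by Lemma 16.

Part 3 is proved in Appendix 8.6. The last statement follows from parts 2 and 3 with Lemmas 6 and 10. ∎

**Corollary 18.** *Suppose $n_u\le n_y$ and (H) fails. Then either the system is fully actuated, and the number of violations is bounded independently of $N$, or the conclusion of Theorem 17(3) holds.*

*Proof.* Suppose (S) and (U) hold. Then $n_u=n_y$, $F$ is invertible, and $C(sI-A)^{-1}B=s^{-r}(F^{-1}+O(1/s))$. Hence the polynomial $\det P(s)=\pm\det(sI-A)\det(C(sI-A)^{-1}B)$ has degree $n_x-rn_y$. By (S) it has no roots, so $n_x=rn_y$. ∎

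**Remark 19.** To compute these solutions, solve Problem 4 and then minimize the convex quadratic $\Psi$ over its optimal set. Alternatively, solve the single problem with cost $\mathcal J+\varepsilon\Psi$. The violation bounds hold for every $\varepsilon>0$, and the dynamics and boundary conditions are satisfied exactly in both cases.

## 6 Examples

### 6.1 Powered descent

The landing model in a rotating frame is
$$\ddot y=u-g_0e_3-2\Omega\times\dot y-\Omega\times(\Omega\times y),\qquad g(u)=\|u\|.$$
It is fully actuated with $r=2$. In the standard convex formulation [1], the logarithm of the mass is determined by $\sigma$, so Remark 14 covers mass depletion. LCvx is therefore lossless for a glide slope, or any other position constraint satisfying Assumption 2, however long the constraint is active. In discrete time the number of violations is bounded independently of $N$.

For $\Omega=0$ and a glide slope $K=\{\|(y_1,y_2)\|\le ky_3\}$, the bound is two. Among the optimal pairs of Problem 4, maximize $\int y_3\,dt$. Suppose three slack cells start at $t_0<t_1<t_2$. Apply to them the inputs
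$$\frac{e_3}{t_1-t_0},\qquad-\frac{e_3}{t_1-t_0}-\frac{e_3}{t_2-t_1},\qquad\frac{e_3}{t_2-t_1}.$$
The resulting output is $e_3$ times a hat function convolved with $\mathbf 1_{[0,h)}$. A small multiple of this input preserves the constraints and the cost, and it increases $\int y_3\,dt$. So at most two grid points are slack, on any grid.

In continuous time, with $\Omega=0$, a pointing constraint $u_3\ge\sigma\cos\theta$ can also be included. Keep $\sigma$ and $u_3$ fixed. The horizontal motion is then a double integrator with input bound $(\sigma^2-u_3^2)^{1/2}$, confined to discs of radius $ky_3(t)$. Write $\{y_3>0\}$ as a countable union of compact intervals with disjoint interiors. On each, apply Lemma 6(1) and Theorem 13 with both end states fixed. The resulting optimal pair is tight at almost every time at which the vehicle is above the ground.

### 6.2 An invariant zero

Consider $\ddot p=u$ with $1\le|u|\le2$, $|\dot p|\le1$ and $p(0)=\dot p(0)=0$, and maximize $p(2)$. The output $\dot p$ has an invariant zero at $s=0$. The nonconvex problem is feasible and the relaxation is strictly feasible. However, the only optimal relaxed control is $u=2$ on $[0,1/2]$ and $u=0$ afterwards.

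### 6.3 Loss caused by discretization

The system $\dot y_1=u_1$, $\ddot y_2=u_2$ satisfies (S), but neither (H) nor (U). Continuous-time LCvx is lossless for all data. Yet no zero-order hold control can move the system from rest into a narrow cone around $(1,1)$.

### 6.4 Dependence on the constraint set

Take $\dot y=u$, $|u|=1$ and $|y|\le R$. If $h>2R$, every relaxed control has $|u_i|<1$ for all $i$. A bound valid for all grids must therefore grow like $t_f/R$, as $J$ does. In particular, no bound in terms of $n_x$ alone survives the addition of state constraints.

## 7 Conclusion

We have characterized the linear systems for which LCvx tolerates arbitrary convex output constraints. In continuous time the condition is (H) or (S). In discrete time it is (H), or (S) together with (U). For fully actuated systems the number of violations is bounded independently of the grid.

Several questions remain. The discrete-time results bound the violations but do not remove them, and we do not know the best exponent in Theorem 17(2) when $n_u>n_y$. The counterexamples of Theorem 17(3) start on the boundary of $K$ and impose the constraint between grid points. For systems that are not left invertible, the counterexample in Theorem 13 uses a discontinuous $w$. Smaller classes of data may therefore admit weaker conditions.

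## 8 Appendix

In Appendices 8.2–8.5, all time intervals have length at most one. Constants in $O(\cdot)$ depend only on $(A,B,C)$ and on the vectors being held fixed.

### 8.1 Proof of Lemma 7

Put $\tilde y=y-y^\circ$, so that $z=\chi e-\tilde y$. The wave $\chi$ has $\lceil50Lt_f/R\rceil$ linear pieces. On each piece, $\tilde y$ varies by at most $R/50$ and $e^\top z$ is strictly monotone. Hence $z$ has at most one zero on each piece.

Write $p=\beta q$ with $\|q-d\|\le\kappa\le1/4$. Property 2 follows from
$$d^\top z\ge\|z\|/3,\tag{1}$$
since then $q^\top z\ge\|z\|/12$ and $\|q\|\le5/4$. Fix a piece with left endpoint $t_0$, and let $\varrho=\|\tilde y(t_0)\|\le D$.

*Case $\varrho\ge R/2$.* Take $d=-\tilde y(t_0)/\varrho$. Then $\|\tilde y(t)+\varrho q\|\le R/50+D\kappa<R$, so $y(t)+\varrho q\in K(t)$. If $\|p\|\le R/4$, then $\beta\le R/3\le\varrho$, and convexity gives property 1. Also $\|z-\varrho d\|\le R/10+R/50\le\varrho/4$, which gives (1).

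*Case $\varrho<R/2$.* Property 1 holds for every $d$, because $R/2+R/50+R/4<R$. Cut the piece at the time $t_*$ that minimizes $|e^\top z|$. On each nondegenerate part there is $e'\in\{e,-e\}$ such that
$$z(t)=z(t_*)+10L|t-t_*|\,(e'+\theta(t)),\qquad\|\theta(t)\|\le1/10 .$$
The choice of $t_*$ gives $e'^\top z(t_*)\ge0$. Let $n=z(t_*)/\|z(t_*)\|$, or $n=e'$ if $z(t_*)=0$. Then
$$(e'+n)^\top z(t)\ge\|z(t_*)\|+8L|t-t_*|\ge\tfrac8{11}\|z(t)\|.$$
Since $0<\|e'+n\|\le2$, the vector $d=(e'+n)/\|e'+n\|$ satisfies (1). ∎

### 8.2 Proof of Lemma 11

Call $\omega$ *fast* if there is $\alpha\ge1$ with the following property. For every $[a,b]$ of length $\ell\le1$ and every $E\subset[a,b]$ of positive measure, some $v$ vanishing off $E$ satisfies
$$\|v\|_\infty\le\alpha|E|^{-\alpha},\qquad\|\xi(b)-\omega\|\le\alpha\ell,\qquad\operatorname{dist}(C\xi(t),[0,C\omega])\le\alpha\ell\ \text{ on }[a,b].\tag{2}$$
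Let $\mathcal F$ be the set of fast vectors. It is closed under scalar multiplication.

*Step 1: $\operatorname{im}B\subset\mathcal F$.* For $\omega=B\bar u$, take $v=\bar u\,\mathbf 1_E/|E|$. Then $\xi(t)=(|E\cap[a,t]|/|E|)\,\omega+O(\ell)$.

*Step 2: $\mathcal F$ is a subspace.* Let $\omega=\sum_{j=1}^kc_j\omega_j$ with $\omega_j\in\mathcal F$ and $|c_j|\le1$. Put $q=\lceil1/\ell\rceil\le2/|E|$. Cut $[a,b]$ into $kq$ consecutive intervals, each meeting $E$ in measure $|E|/(kq)\ge|E|^2/(2k)$. On these intervals apply, in cyclic order, $c_j/q$ times the input for $\omega_j$.

A completed interval contributes $(c_j\omega_j+O(\ell))/q$ to the state at all later times. The interval in progress contributes $O(1/q)=O(\ell)$ to the output. After $i$ full cycles and before the next is completed, the output is therefore $(i/q)C\omega+O(\ell)$. The final state is $\omega+O(\ell)$, and the input is bounded by a power of $1/|E|$, up to a constant. So $\omega$ is fast, with a constant independent of the $c_j$.

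*Step 3: $A(\mathcal F\cap\ker C)\subset\mathcal F$.* Let $\omega$ be fast with $C\omega=0$. Cut $[a,b]$ into three intervals, each meeting $E$ in measure $|E|/3$. By pigeonholing, the first and the third contain intervals $T_1$ and $T_2$ of length at most $|E|^2$ with $|E\cap T_i|\ge|E|^3/6$. Let $b_1,b_2$ be their right endpoints. Then $\tau=b_2-b_1$ lies in $[|E|/3,\ell]$.

Apply $1/\tau$ times the input for $\omega$ on $T_1$, and $-1/\tau$ times the input for $\omega$ on $T_2$. The errors in (2) become $O(|E|^2/\tau)=O(\ell)$. Since $C\omega=0$, each input contributes $O(\ell)$ to the output while it acts.

The total output is thus $O(\ell)$ before $b_1$. On $[b_1,b_2]$ it is
$$\tau^{-1}Ce^{A(t-b_1)}\omega+O(\ell)=\frac{t-b_1}{\tau}\,CA\omega+O(\ell).$$
From $b_2$ on, the state is
$$e^{A(t-b_2)}\tau^{-1}(e^{A\tau}-I)\omega+O(\ell)=A\omega+O(\ell).$$
The input is again polynomially bounded in $1/|E|$. Hence $A\omega$ is fast.

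*Step 4: $\mathcal F=\mathbb R^{n_x}$.* Let $W=\mathcal F^\perp$. By Steps 1 and 3,
$$W\subset\ker B^\top,\qquad A^\top W\subset(\mathcal F\cap\ker C)^\perp=W+\operatorname{im}C^\top .$$
So there is a linear map $\Lambda:W\to\mathbb R^{n_y}$ such that $A^\top-C^\top\Lambda$ maps $W$ into itself. If $W\ne\{0\}$, this map has a complex eigenvector $\eta$, with eigenvalue $s$. Then $(\eta^\top,-(\Lambda\eta)^\top)P(s)=0$, contradicting (S).

By Step 2, applied to the coordinate vectors, (2) holds with a single $\alpha$ for all unit vectors.

*Step 5: cells.* Suppose $E$ is a union of cells, and replace $v$ by its cell averages $\bar v$. The primitive of $v-\bar v$ is bounded by $2h\|v\|_\infty$. Integration by parts shows that the response changes by $O(h|E|^{-\alpha})$. This is $O(\ell)$ if $h\le|E|^{\alpha+1}$. So (2) persists with a larger constant.

*Step 6: exact steering.* The final states produced for the coordinate vectors form a matrix $I+O(\ell)$. For $\ell\le\ell_1$ its inverse has norm at most $2$. For a unit vector $\omega$, the $O(\ell)$ error in the final state is therefore removed by adding a combination of those inputs with coefficients $O(\ell)$. This changes the output by $O(\ell)$. Scaling by $\|\omega\|$ and enlarging $\alpha$ completes the proof. ∎

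### 8.3 Proof of Lemma 12

Let $E$ have hull $[a,b]$ of length $\ell\le\ell_1$. By (S), $C$ is onto, so there is $x_*=O(1)$ with $Cx_*=d$. Choose increasing times $t_j\in[a,b]$, $j\in\mathbb Z$, such that
$$|E\cap[t_j,t_{j+1}]|=\frac{\bar c}{1+j^2},$$
where $\bar c>0$ is chosen so that these measures sum to $|E|$.

Put $\lambda_j=2^{-|j|}$. We steer from $\lambda_jx_*$ at time $t_j$ to $\lambda_{j+1}x_*$ at time $t_{j+1}$ by applying Lemma 11 to
$$\omega_j=\lambda_{j+1}x_*-e^{A(t_{j+1}-t_j)}\lambda_jx_*=(\lambda_{j+1}-\lambda_j)x_*+O(\ell\lambda_j).$$
The input on the $j$th interval is $O(2^{-|j|}(1+j^2)^\alpha\bar c^{-\alpha})$, which is bounded in $j$. The states at $t_j$ tend to zero as $j\to\pm\infty$. The concatenated trajectory, extended by zero, is therefore the response to a bounded input that vanishes off $E$.

On $[t_j,t_{j+1}]$ the output is
$$\big((1-\theta)\lambda_j+\theta\lambda_{j+1}\big)d+O(\ell\lambda_j)\qquad\text{for some }\theta=\theta(t)\in[0,1].$$
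The coefficient of $d$ is at least $\lambda_j/2$. The output is thus nonzero and lies in $\Gamma(d,\kappa)$ if $\ell\le c_0\kappa$. ∎

### 8.4 Proof of Lemma 15

Put $\hat B=BF$. The matrix $(\hat B,A\hat B,\dots,A^{r-1}\hat B)$ is square. It is invertible, because multiplying it on the left by the stacked matrix of $C,CA,\dots,CA^{r-1}$ gives a block anti-triangular matrix with identity blocks on the anti-diagonal.

Shift time so that the cells start at $0=t_0<\dots<t_r=\ell$. We first construct an impulsive input at these times, using the simplex representation of B-splines [18].

*Step 1: B-splines.* Let $G_0,\dots,G_r$ be independent standard exponential random variables. For $0\le k\le r$, define
$$X_k=\frac{\sum_{j=r-k}^rG_jt_j}{\sum_{j=r-k}^rG_j},\qquad X_k'=\frac{\sum_{j=0}^kG_jt_j}{\sum_{j=0}^kG_j}.$$
Then $X'_k\le X'_r=X_r\le X_k$. Let $\pi_k$ and $\pi_k'$ be their laws.

The Hermite–Genocchi formula states that $\mathbb E f^{(k)}(X_k)=k!\,f[t_{r-k},\dots,t_r]$, where the bracket denotes a divided difference. The distributional derivative $\partial^k\pi_k$ is therefore a signed measure on $\{t_{r-k},\dots,t_r\}$. By triangularity, these $r+1$ measures form a basis of the signed measures on $\{t_0,\dots,t_r\}$. So do the measures $\partial^k\pi_k'$.

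Let $\varphi$ be the density of $X_r$. We have $\ell-X_r=SV$, where $S=\sum_{j<r}G_j/\sum_{j\le r}G_j$ has density $rs^{r-1}$ on $[0,1]$ and is independent of $V=\ell-X'_{r-1}>0$. Hence
$$\varphi(t)=r(\ell-t)^{r-1}\,\mathbb E\big[V^{-r}\mathbf 1_{V\ge\ell-t}\big],\qquad0<t<\ell .$$
The expectation is nondecreasing in $t$, so $\varphi(s)\le2^{r-1}\varphi(t)$ for $s\le t\le\ell/2$. Together with the reflected statement, this gives, almost everywhere,
$$\Pr(X_r\le t)\le2^{r-1}\ell\varphi(t)\ \text{ on }[0,\tfrac\ell2],\qquad\Pr(X_r\ge t)\le2^{r-1}\ell\varphi(t)\ \text{ on }[\tfrac\ell2,\ell].\tag{3}$$

*Step 2: the input.* Apply through $\hat B$ the vector measure $\nu=\sum_{k=0}^r(\partial^k\pi_k)\,q_k$, with $q_r=d$. The state vanishes after time $\ell$ exactly when
$$\int e^{-As}\hat B\,\nu(ds)=\sum_{k=0}^r\mathbb E[e^{-AX_k}]\,A^k\hat Bq_k=0.\tag{4}$$
Since $\mathbb E[e^{-AX_k}]=I+O(\ell)$, for small $\ell$ this equation has a solution with $q_0,\dots,q_{r-1}=O(1)$.

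Expand the same measure as $\nu=\sum_k(\partial^k\pi'_k)\,q_k'$. For $j\le r$,
$$\int s^j\nu(ds)=(-1)^jj!\,q_j+O(\ell)\sum_{k<j}\|q_k\|,$$
and the same formula holds with $q_k'$ in place of $q_k$. By induction, $q_j'=q_j+O(\ell)$.

*Step 3: the output.* The output is $Y=\Phi*\nu$, where $\Phi(t)=Ce^{At}\hat B\,\mathbf 1_{t>0}$. By (U), $\partial^k\Phi=CA^ke^{At}\hat B\,\mathbf 1_{t>0}$ for $k<r$. For $k=r$ there is the additional term $\delta_0I$. Thus, almost everywhere on $[0,\ell]$,
$$Y(t)=\varphi(t)d+\sum_{k=0}^r\mathbb E\big[CA^ke^{A(t-X_k)}\hat B\,\mathbf 1_{X_k<t}\big]q_k=\varphi(t)d+O\big(\Pr(X_r\le t)\big).$$
By (4), we may replace $\Phi$ by $-Ce^{At}\hat B\,\mathbf 1_{t<0}$. The same computation with the second expansion gives
$$Y(t)=\varphi(t)q_r'+O\big(\Pr(X_r\ge t)\big).$$
Use the first formula on $[0,\ell/2]$ and the second on $[\ell/2,\ell]$. By (3), $Y(t)=\varphi(t)(d+O(\ell))$, which lies in $\Gamma(d,\kappa)$ if $\ell\le c_0\kappa$.

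Finally, take $v=F(\nu*\mathbf 1_{[0,h)})$. It is constant on each chosen cell and zero elsewhere, and its response vanishes outside their hull. Its output $Y*\mathbf 1_{[0,h)}$ lies in the closed convex cone $\Gamma(d,\kappa)$. This output is not identically zero, since $\int d^\top Y\,dt>0$. ∎

### 8.5 Proof of Lemma 16

Let $E$ have measure $\mu$ and hull $[a,b]$ of length $\ell\le\ell_1$. Let $T_-$ and $T_+$ be its first and last cells. Put $\lambda=\varepsilon\mu^r$, with $\varepsilon\in(0,1)$ chosen below, and suppose
$$h\le(\varepsilon\mu^{r+1}/16)^\alpha .\tag{5}$$
This has the form $\mu\ge c_\kappa h^\gamma$ with $\gamma=1/(\alpha(r+1))$. It implies $h\le\mu/16$ and $h\le\lambda$.

*The end pulses.* Define
$$\xi_-(t)=\frac1h\int_{T_-\cap(-\infty,t]}e^{A(t-s)}BFd\,ds,\qquad\xi_+(t)=\frac{(-1)^{r-1}}h\int_{T_+\cap[t,\infty)}e^{A(t-s)}BFd\,ds .$$
These are trajectories driven by a constant input on $T_-$ and on $T_+$, respectively. They are $O(1)$ on $[a,b]$, and $\xi_-(a)=\xi_+(b)=0$.

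By (U), $Ce^{A\tau}BFd=\frac{\tau^{r-1}}{(r-1)!}(d+O(|\tau|))$. If $\ell\le c_0\kappa$, it follows that $C\xi_\pm(t)=\beta_\pm(t)q_\pm(t)$ with $\beta_\pm\ge0$ and $\|q_\pm-d\|\le\kappa/2$. At times between the two cells and at distance at least $\mu/4$ from both,
$$\beta_\pm(t)\ge\beta_0:=\frac{(\mu/4)^{r-1}}{(r-1)!}.$$

*The connection.* Discard the cells of $E$ at distance less than $\mu/4$ from $T_-$ or $T_+$. At most $4+\mu/(2h)$ cells are discarded, so measure at least $\mu/4$ remains. Cover $[a,b]$ by at most $3/\lambda$ blocks of $\lfloor\lambda/h\rfloor$ consecutive cells. In some block, the remaining cells form a set $E'$ with $|E'|\ge\mu\lambda/12$. Its hull $[a',b']$ has length at most $\lambda$.

By (5), $h\le|E'|^\alpha$. Lemma 11 therefore gives an input on $E'$, constant on cells, for $\omega=\xi_+(b')-\xi_-(b')=O(1)$. Follow $\xi_-$ until $a'$, add this input on $[a',b']$, and follow $\xi_+$ from $b'$ on. On $[a',b']$ the output is
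$$(1-\theta)C\xi_-(b')+\theta C\xi_+(b')+O(\lambda),\qquad\theta=\theta(t)\in[0,1].$$
The main term is $\beta q$ with $\beta\ge\beta_0$ and $\|q-d\|\le\kappa/2$. If $\varepsilon$ is a small enough multiple of $\kappa$, the error is at most $\beta_0\kappa/2$. The output then lies in $\Gamma(d,\kappa)$ at all times and is nonzero on $[a',b']$. ∎

### 8.6 Proofs of necessity in Theorem 13 and of Theorem 17(3)

Assume that (H) fails. In all cases take
$$g=\|\cdot\|,\quad\rho_{\max}\ge\rho_{\min}=1,\quad l(\sigma)=\sigma,\quad m=0,\quad x_{\rm init}=0,\quad X_f=\{0\},$$
and let $K$ be a cone $\Gamma(d,\kappa')$ specified below. Such a cone contains a ball, so Assumption 2 holds.

*Step 1: if (S) fails, the output can be forced to vanish.* Let $(\eta^\top,\mu^\top)P(s)=0$ with $(\eta,\mu)\ne0$. Controllability implies $\mu\ne0$. After multiplying by a complex scalar, we may assume that $d=\operatorname{Re}\mu$ is a unit vector. Along $\dot x=Ax+Bv$,
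$$\frac d{dt}\big(e^{-st}\eta^\top x\big)=-e^{-st}\mu^\top Cx .$$
If $x(0)=x(t_f)=0$, this gives $\int_0^{t_f}\operatorname{Re}(e^{-st}\mu)^\top Cx\,dt=0$.

Take $K=\Gamma(d,1/4)$, and choose $t_f$ so small that $\|\operatorname{Re}(e^{-st}\mu)-d\|\le1/4$ on $[0,t_f]$. The integrand is then positive whenever $Cx\in K\setminus\{0\}$. Hence every such trajectory with output in $K$ has $Cx\equiv0$.

*Step 2: discrete time when (S) fails.* Use the data of Step 1 with $w=0$. The pair $u=0$, $\sigma=1$ is feasible. For any feasible control, the output vanishes on the first cell. Its Taylor expansion gives $CA^jBu_1=0$ for all $j$, so $u_1=0$ and $x(h)=0$. By induction, every $u_i$ is zero.

*Step 3: discrete time when (U) fails.* For $1\le r\le n_x$, put
$$Y_r=\{CA^{r-1}B\bar u:\ CA^jB\bar u=0\text{ for }0\le j\le r-2\}.$$
Since (U) fails, each $Y_r$ is a proper subspace. Choose a unit vector $d$ outside their union, and $\kappa'$ so small that $K=\Gamma(d,\kappa')$ meets each $Y_r$ only at zero. Take $w=0$ and any $t_f$. Again $u=0$, $\sigma=1$ is feasible.

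Suppose a feasible control has $u_1\ne0$. Since (H) fails, the Cayley–Hamilton theorem gives a least $r\le n_x$ with $CA^{r-1}Bu_1\ne0$. This vector lies in $Y_r$. It also equals $\lim_{t\downarrow0}r!\,t^{-r}Cx(t)$, which lies in $K$, a contradiction. By induction, every $u_i$ is zero. Steps 2 and 3 prove Theorem 17(3).

*Step 4: continuous time when (S) fails.* Use the data of Step 1. If the system is left invertible, take $w=0$. Then $Cx\equiv0$ forces $u=0$, and we are done.

In general, let $j$ be least with $CA^jB\ne0$, and let $a^\top$ be a nonzero row of $CA^jB$, normalized to unit length. Partition $[0,t_f]$ into measurable sets $E$, $Z_+$ and $Z_-$. Here $E$ is closed and nowhere dense with positive measure, and each of $Z_\pm$ meets every subinterval in positive measure. Put
$$\bar u=0\ \text{ on }E,\qquad\bar u=\pm a\ \text{ on }Z_\pm,\qquad w=-B\bar u .$$
The pair $(\bar u,1)$ is feasible, so every optimal pair has $\sigma=1$.

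Let $(u,1)$ be optimal and put $v=u-\bar u$. Then $\dot x=Ax+Bv$, so $Cx\equiv0$ by Step 1. Differentiating $j+1$ times gives $CA^jBv=-CA^{j+1}x$ almost everywhere. Thus $a^\top v$ agrees almost everywhere with a continuous function $f$.

On $Z_\pm$, the constraint $\|u\|\le1$ reads
$$\pm2f+\|v\|^2\le0 .$$
Both sets meet every subinterval in positive measure, so continuity gives $f\equiv0$. Hence $v=0$ almost everywhere off $E$.

On each interval in the complement of $E$, the state moves freely with zero output. It therefore lies in the $A$-invariant subspace $\mathcal N=\bigcap_i\ker CA^i$. These intervals are dense, so $x(t)\in\mathcal N$ for all $t$. Consequently $Bv=\dot x-Ax\in\mathcal N$ almost everywhere, and the failure of (H) gives $v=0$.

Every optimal pair thus has $u=0$ on $E$, and LCvx is not lossless. ∎
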